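\documentclass[aps,amsmath,amssymb,prl,twocolumn]{revtex4}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Displacement Profile of Charge Density Waves and Domain Walls\\
at Arbitrary Temperature and Sweep Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An elastic system of size $L$ in a random medium is clamped at two opposite faces and driven by a force which is swept in a time $\theta L^2$. We determine its displacement profile for $L\to\infty$ rigorously, on a lattice of any dimension and at any temperature $T$. For $\theta\to\infty$ the profile is a parabola whose curvature runs through a rhombic hysteresis loop. Temperature and sweep time enter only through $E=T\ln\theta$. The loop has width $2f_c(E)$, where $f_c(E)$ is the largest force supported by metastable states with barriers of at least $E$. This force falls continuously from the depinning threshold at $E=0$ to zero at $E=\infty$. For finite $\theta$ the profile obeys a nonlinear diffusion equation. The velocity in this equation follows an Arrhenius law whose barrier is the inverse function of $f_c(E)$.
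\end{abstract}

\maketitle

Domain walls, charge density waves (CDWs) and flux lines respond in much the same way when they are driven through quenched impurities \cite{reviews}. At zero temperature they stay pinned up to a threshold force $f_c$, and at non-zero temperature they creep \cite{creep}. Glatz and Nattermann \cite{GN} asked what happens if surface barriers hold such a system at two opposite faces. From renormalized perturbation theory, scaling and simulations they found a parabolic profile whose curvature traces a rhombus of width $2f_c$ at $T=0$. For $T>0$ they assumed complete equilibrium and found no loop. They expected remnants of the loop in a sweep of finite duration, but did not determine them.

Creep phenomenology suggests what to look for. Barriers up to $T\ln(t/t_0)$ are overcome in a time $t$ \cite{Blatter}, which should produce a frequency dependent threshold \cite{NPV}. Exact results on activated motion exist for $T\to0$ in a sample of fixed size \cite{Kolton}, and for bistable particles coupled through their mean position \cite{HNV}. The rigorous work on extended interfaces known to us concerns $T=0$. It establishes pinning at small forces \cite{DDS}, depinning at large forces \cite{CDL}, a single threshold in a fully discrete model \cite{BT}, and homogenization of curvature flow in the moving phase \cite{FI}.

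In this Letter we prove a curvature law in which the two cases of Ref.~\cite{GN} are the end points of a one-parameter family. The loop of a slow sweep is always a rhombus, and its width is fixed by a static property of the energy landscape. The size of the system may grow arbitrarily fast compared with $1/T$. At fixed $T>0$ the loop closes as soon as the sweep time is large compared with $L^2$, without any assumption of equilibrium. We also find the profile for sweep times of order $L^2$.

{\it Model and curvature law}.--- We use the lattice version of the model of Ref.~\cite{GN} in $D\ge1$ dimensions, with mobility and stiffness equal to one:
\begin{equation}
d\varphi_x=[\Delta\varphi_x+f+g_x(\varphi_x)]\,dt+\sqrt{2T}\,dB_x .
\label{eq:motion}
\end{equation}
Here $\Delta$ is the lattice Laplacian and the $B_x$ are independent Brownian motions. The drift is $-\partial\Ham/\partial\varphi_x$, with
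\[
\Ham=\frac12\sum_{\langle xx'\rangle}(\varphi_x-\varphi_{x'})^2+\sum_x[V_x(\varphi_x)-f\varphi_x]
\]
and $V_x(\varphi)=-\int_0^\varphi g_x$. The $g_x$ are independent copies of a smooth stationary random function $g$ with $|g|,|g'|\le M$. We assume that $-g(-\,\cdot)$ has the same law as $g$, and that $V_x(\varphi)/\varphi\to0$ almost surely for $|\varphi|\to\infty$. This covers CDWs, $g_x=-M\sin(\varphi-\alpha_x)$ with uniform phases, as well as random bond and random field walls with bounded forces. The Hessian of $\Ham$ has norm at most $\Lambda=4D+M$.

The sample is the slab $0<x_1<L$, with period $L$ in the other directions. The surface barriers are infinite, so that $\varphi=0$ at $x_1=0,L$, and we start from $\varphi=0$. The force is a given Lipschitz function $f(s)$ of $s=t/\theta L^2\in[0,1]$ with $f(0)=0$. We write
\[
u_L(x,s)=\frac{\varphi_x(t)}{L^2},\quad y=\frac{x_1}{L},\quad \Phi(y)=\frac{y(1-y)}2 .
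\]
The rhombic law of half width $r$, also known as the play operator \cite{BS}, is the Lipschitz function $\C_r(s)$ with $\C_r(0)=0$ and $|f-\C_r|\le r$ which increases only where $f-\C_r=r$ and decreases only where $f-\C_r=-r$. It satisfies $|\C_r-\C_{r'}|\le|r-r'|$. We shall prove three statements.

(I) {\it Let $L\to\infty$ and $\theta\to\infty$, with $T\ge0$ bounded and $T\ln\theta\to E\in[0,\infty]$. Then}
\begin{equation}
u_L(x,s)-\C_{f_c(E)}(s)\,\Phi(y)\to0
\label{eq:main}
\end{equation}
{\it in probability. The convergence is uniform in $(x,s)$ if $E<\infty$, and holds in the normalized $L^1$ norm over $(x,s)$ if $E=\infty$.}

(II) {\it For $E<\infty$, $f_c(E)$ is the limit of the static quantity (\ref{eq:r}) below. It is non-increasing, obeys $|f_c(E)-f_c(E')|\le C|E-E'|^{1/2}$, and tends to $f_c(\infty)=0$. If the $V_x$ are uniformly bounded, then $f_c(E)\le CE^{-1/D}$.}

(III) {\it For each $T\ge0$ there is a non-decreasing function $v_T$ such that, at fixed $T$ and $\theta$, $u_L$ converges uniformly in probability to the unique viscosity solution of}
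\begin{equation}
\partial_su=\theta\,v_T(f+\partial_y^2u)
\label{eq:pde}
\end{equation}
{\it with zero initial and boundary values. For $T>0$ and $f>0$ one has $v_T(f)>0$. For all but countably many $f>0$,}
\begin{equation}
\lim_{T\to0}[-T\ln v_T(f)]=\inf\{E:f_c(E)<f\}.
\label{eq:arrh}
\end{equation}

Below, $Q_\ell(z)=\{x:|x-z|_\infty<\ell\}$, $G$ is the Dirichlet Green function of $-\Delta$ in the domain under discussion, and $\tau=G1$. In the slab $\tau=L^2\Phi$. In $Q_\ell(0)$ one has $\tau\le\ell^2/2$, $\tau_0\ge\ell^2/2D$ and $G\le C\ell$. Constants $C,c>0$ may change from line to line. Probability spaces are completed, so that projections of Borel events are measurable. Four standard facts will be used.

(a) {\it No passing} \cite{Middleton}. Call $\varphi$ an $a$-subsolution if the time derivative of $\varphi_x-\sqrt{2T}B_x$ is at most $\Delta\varphi_x+a+g_x(\varphi_x)$. It stays below any solution with the same noise and with larger forces, initial values and boundary values.

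(b) {\it Tilt symmetry} \cite{Schulz}. For non-random $w_x$, the field $g_x(\cdot+w_x)$ has the same law as $g_x$. Subtracting $w$ from $\varphi$ is therefore equivalent in law to adding the force $\Delta w$.

(c) {\it Free fluctuations}. Let $Z$ solve (\ref{eq:motion}) with $f=g=0$ and zero data, in a domain of size $O(\ell)$ and for a time $O(\theta\ell^2)$, $\theta\ge1$. Its variance is at most $CT\ell$, and that of its increments is at most $CT|t-t'|$. The Gaussian maximal inequality \cite{AT} on unit time intervals gives
\begin{equation}
\Prob(\sup|Z|>R)\le C\theta\ell^{D+2}e^{-cR^2/T\ell}.
\label{eq:Z}
\end{equation}
If $T\ln(e\theta)$ is bounded and $R=\delta\ell^2$, this is less than $e^{-\ell}$ for large $\ell$. A solution with zero data satisfies
\begin{equation}
|\varphi_x-Z_x|\le(M+\sup|f|)\min(t,\tau_x).
\label{eq:apriori}
\end{equation}

(d) {\it Regularity} \cite{Delmotte}. If $|\dot w-\Delta w|\le C$ and $|w|\le C\ell^2$ on $Q_\ell(0)\times[-\ell^2,0]$, then $w/\ell^2$ is H\"older continuous in $(x/\ell,t/\ell^2)$ near $(0,0)$, uniformly in $\ell$.

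{\it Metastable states}.--- Consider a cube with fixed boundary values and constant force. For $E>0$, the $E$-well of a configuration $\psi$ is the component of $\{\Ham<\Ham(\psi)+E\}$ which contains $\psi$. We call $\psi$ {\it $E$-stable} if it minimizes $\Ham$ in its $E$-well, and $0$-stable if it is a critical point of $\Ham$. In $Q_\ell(0)$, at zero force and with zero boundary values, we define
\begin{equation}
X=\inf_{\psi\ E\text{-stable}}\frac{\psi_0}{\tau_0},\qquad r_\ell(E)=-\Av X .
\label{eq:r}
\end{equation}
Thus $r_\ell(E)$ measures the largest curvature which barriers of height $E$ can hold. It does not increase with $E$. Critical points obey $|\psi|\le M\tau$, and the corresponding supremum has the law of $-X$. Hence $0\le r_\ell\le M$.

We first show that $X$ is monotone in the local forces. The argument splits a path into its forward and backward parts, in the spirit of Ref.~\cite{Kolton}. Let $\Ham'$ have smaller forces than $\Ham$, and let $\psi$ be $E$-stable for $\Ham$. We need an $E$-stable state $\psi'\le\psi$ of $\Ham'$. For $E=0$ we take the limit of the gradient flow of $\Ham'$ from $\psi$, which is decreasing.

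For $E>0$ let $\psi'$ minimize $\Ham'$ in the component of $\{\varphi\le\psi:\Ham'<\Ham'(\psi)+E\}$ containing $\psi$. Take a path $\gamma$ from $\psi'$ along which $\Ham'<\Ham'(\psi')+E$, and put
\begin{align*}
h_-&=\Ham'(\min(\gamma,\psi))-\Ham'(\psi'),\\
h_+&=\Ham(\max(\gamma,\psi))-\Ham(\psi).
\end{align*}
Replacing two configurations by their minimum and maximum does not raise the sum of their elastic energies, and $\Ham'-\Ham$ is increasing. Therefore
\[
h_-+h_+\le\Ham'(\gamma)-\Ham'(\psi')<E .
\]
Each of $h_\pm$ starts at zero and stays non-negative until it first reaches $E$. By the last inequality neither can be the first to reach $E$. Hence $\Ham'(\gamma)\ge\Ham'(\psi')$, and $\psi'$ is $E$-stable.

Next we show that $X$ is self-averaging. By monotonicity, an arbitrary change of one $g_x$ leaves $X$ between the values $X_x^\pm$ obtained by adding the force $\pm2M$ at $x$. By (b), $X_x^\pm$ has the law of $X\pm e_x$, where $e_x=2MG(0,x)/\tau_0$. Let $I_x(\xi)$ be the influence of site $x$ on the event $X>\xi$, i.e., the probability that the other sites leave this event undecided. Then
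\[
I_x(\xi)\le\Prob(X_x^-\le\xi<X_x^+)\le\Prob(|X-\xi|\le e_x).
\]
For an event of probability $p$ in any finite product of copies of a probability space one has \cite{BKKKL}
\[
\sum_xI_x\ge c\,p(1-p)\ln(1/\max_xI_x),
\]
with a universal $c$. Suppose that all $e_x\le e_*<1$. Then $\int\max_xI_x\,d\xi\le2e_*$, so $\max_xI_x\le\sqrt{e_*}$ outside a set of $\xi$ of measure $2\sqrt{e_*}$. Since $\int I_x\,d\xi\le2e_x$ and $\Av|X-\Av X|\le2\int p(1-p)\,d\xi$, we obtain
\begin{equation}
\Av|X-\Av X|\le\sqrt{e_*}+\frac{C\sum_xe_x}{\ln(1/e_*)} .
\label{eq:conc}
\end{equation}
In the present case $\sum_xe_x=2M$ and $e_*=C/\ell$. Thus
\begin{equation}
\Av|X+r_\ell(E)|\le C/\ln\ell .
\label{eq:self}
\end{equation}

{\it Passage to large scales}.--- We now derive a finite size criterion which is uniform in temperature and sweep time. Criteria of this general kind were used at $T=0$ in Refs.~\cite{BT,FI}. The idea of studying points of contact comes from the homogenization of fully nonlinear equations \cite{CSW}. In this section $\theta\ge1$, and constants depend on fixed bounds for $|a|$, $|b|$ and $T\ln(e\theta)$.

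Let $P(x,t)=h+p\cdot x+b(t-t_0)/\theta$ be a moving plane. There is an {\it $(a,b)$-contact} of size $\ell$ with $P$ at $(z,t_0)$ if some $a$-subsolution on $Q_\ell(z)\times[t_0-\theta\ell^2,t_0]$ lies below $P$, boundary sites included, and equals $P$ at $(z,t_0)$. A {\it cell} is the set of parameters
\[
z\in[0,\ell)^D,\quad t_0\in[0,\theta\ell^2],\quad |p|_\infty\le\ell,\quad |h|\le\ell^2,
\]
or its image under translations of space and time and addition of an affine function of $x$. By (b), all cells contain a contact with the same probability $\Pi_\ell(a,b)$. It increases with $a$ and decreases with $b$. A cell of size $O(K\ell)$ is covered by $CK^m$ cells of size $\ell$, where $m=2D+4$.

Under a strong backward force contacts are rare. For large $\ell$,
\begin{equation}
\Pi_\ell(a,b)\le e^{-\ell}\quad\text{if }a\le-M-|b|-1 .
\label{eq:strong}
\end{equation}
Indeed, $w=\varphi-P-Z$ then obeys $\dot w-\Delta w\le-1$ and $w\le\sup|Z|$. During $[t_0-\ell^2,t_0]$ it is therefore bounded by
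\[
\sup|Z|+\frac{|x-z|^2+t_0-t-\ell^2}{2D+1}.
\]
A contact requires $2\sup|Z|\ge\ell^2/(2D+1)$, and (c) applies.

For general $a$ fix a constant $A\ge a+M+|b|+1$, $A>0$, and put $\delta=21A/K$ with $K$ large. We claim that
\begin{multline}
\Pi_{K\ell}(a-2D\delta,b+\delta)\\
\le[CK^m\Pi_\ell(a,b)]^2+CK^me^{-\ell}.
\label{eq:step}
\end{multline}
Let $\varphi$ realize a contact of the kind on the left, with a plane $P$ at $(z',t')$. Put
\[
\Psi=P+\delta|x-z'|^2+\delta(t'-t)/\theta .
\]
Then $\varphi$ touches $\Psi$ from below at $(z',t')$. After subtraction of $\delta|x|^2$ by (b), this is an $(a,b)$-contact of size $\ell$.

To find a second contact, let $j(\xi)=\xi^2/2$ for $|\xi|\le5\ell$, continued along its tangents, and maximize
\[
\varphi-\Psi+Aj(x_1-z_1')
\]
over the large cylinder. This function vanishes at $(z',t')$. It is at most $-\delta K^2\ell^2/4+5AK\ell^2<0$ if $|x-z'|_\infty\ge K\ell/2$ or $t'-t\ge\theta K^2\ell^2/4$. The cylinder of size $\ell$ at a maximum point $(z,t_0)$ therefore lies inside the large one.

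If $|z_1-z_1'|\le4\ell$, then $j$ is quadratic on this cylinder. Subtraction of $\delta|x|^2-Ax_1^2/2$ gives an $(a-A,b)$-contact, to which (\ref{eq:strong}) applies. Otherwise we replace the convex function $j$ by its tangent at $z$. This gives a second $(a,b)$-contact in the same shifted disorder as the first. The cells of the two contacts involve disjoint sets of sites and are independent. All planes that occur have slopes $O(K\ell)$ and heights $O(K^2\ell^2)$. Summation over cells proves (\ref{eq:step}).

We iterate with $K_k=2^kK_0$ and $\ell_{k+1}=K_k\ell_k$. If $K_0$ is large and $\ell_0\ge K_0$, the bound $\Pi_{\ell_k}\le K_k^{-3m}$ passes from $k$ to $k+1$. The total change of $a$ and $b$ is $O(1/K_0)$. Sizes between $\ell_k$ and $\ell_{k+1}$ cost a further factor $CK_k^m$. We arrive at the following criterion.

{\it For each $\eps>0$ there are $\ell_*$ and $\Pi_*>0$ such that $\Pi_\ell(a,b)\le\Pi_*$ for one $\ell\ge\ell_*$ implies $\Pi_{\ell'}(a-\eps,b+\eps)\to0$ as $\ell'/\ell\to\infty$, uniformly in $T$ and $\theta$.}

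Along a sequence of parameters $(L,T,\theta)$ we call $(a,b)$ {\it excluded} if $\Pi_{\lfloor\eta L\rfloor}(a,b)\to0$ for every $\eta>0$. This restricts the profile as follows. Fix $q$, a small $\eta$, and a bound on $|p|$ and $|h|$. With probability tending to one, $u_L$ does not touch any function
\begin{equation}
h+py+qy^2/2+bs
\label{eq:test}
\end{equation}
from below at the top center of a cylinder $Q_{\lfloor\eta L\rfloor}(z)\times[s_0-\eta^2,s_0]$ which lies in the domain of $u_L$ and on which $f+q\le a$. To see this, subtract $qx_1^2/2$ from $\varphi$ and cover the parameters by finitely many cells. By the symmetry $\varphi\to-\varphi$, exclusion of $(-a,-b)$ likewise forbids touching from above where $f+q\ge a$.

{\it Thermal activation}.--- To apply the criterion we need the motion in a single cube. Fix the cube, the disorder, the boundary values and a force $a$. Let $T\to0$ and $t_*\to\infty$ with $T\ln t_*\to E<\infty$. Choose $E'<E$, or $E'=0$ if $E=0$, and $\eps$ such that
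\begin{equation}
2\sqrt{\Lambda(E-E')}<\eps\le1 .
\label{eq:eps}
\end{equation}
There is a constant $C_*$, depending only on $E$, $\eps$ and $\Lambda$, for which the following two properties hold with probability tending to one. Stability refers to the force $a$.

{\it Trapping.} If $\psi$ is $E'$-stable and $\eta=\eta(\psi)>0$ is small, the solution at force $a-\eps$ started from $\psi+\eta$ stays below $\psi+C_*$ until $t_*$.

{\it Relaxation.} For fixed $\delta>0$, the solution at force $a-\eps$ started from any fixed state stays below $\psi+C_*$ during $[\delta t_*,t_*]$, for some $E'$-stable $\psi$.

These are estimates of Freidlin--Wentzell type \cite{FW}. We prove them directly, since the critical points may be degenerate. The other constants in this section may depend on all the fixed data.

For trapping we construct a neighborhood $\Omega$ of $\psi$ on whose boundary
\begin{equation}
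\Ham(\varphi)-\Ham(\psi)+\eps\|\varphi-\psi\|_1>E .
\label{eq:rim}
\end{equation}
Note that $|\Ham(\varphi)-\Ham(\psi)|\le\Lambda\|\varphi-\psi\|_1^2/2$. If $E'\le E/2$, take the ball $\|\varphi-\psi\|_1<\eps/\Lambda$. The left side of (\ref{eq:rim}) is then at least $\eps^2/2\Lambda>E$. If $E'>E/2$, intersect the $E'$-well of $\psi$ with the ball of radius $(E+1)/\eps$. On the surface of the ball the left side is at least $E+1$. On the rim of the well it is at least $E'+\eps\sqrt{2E'/\Lambda}>E$. We let $C_*$ be the larger of the two radii.

Now put $\tilde\Ham=\Ham+\eps\sum_x[(\varphi_x-\psi_x)^2+\eta^2]^{1/2}$. Its forces exceed those of the model at force $a-\eps$. Let $\Omega_0$ be the set where all $\varphi_x-\psi_x\in[\eta,2\eta]$. For small $\eta$, the values of $\tilde\Ham$ within a distance $\eta$ of $\partial\Omega$ exceed those on $\Omega_0$ by at least some $E''>E$.

Start the Langevin process of $\tilde\Ham$ from its Gibbs measure $\mu$ conditioned on $\Omega_0$. At all times its law is at most $\mu/\mu(\Omega_0)$. The mean time which it spends near $\partial\Omega$ before $t_*+1$ is thus at most $Ct_*e^{-E''/T}\to0$. Each exit from $\Omega$ is followed by a mean stay of at least $c$ near $\partial\Omega$, so the exit probability tends to zero. At $T=0$ there is no exit, since $\tilde\Ham$ decreases. Trapping now follows from (a).

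For relaxation it suffices to show that the solution at force $a$ falls below $\psi+\eta(\psi)$ before the time $\delta t_*$, for one of finitely many $E'$-stable states. Trapping, (a) and the strong Markov property then give the claim. If $E'=0$, we use that the noiseless flow comes arbitrarily close to a critical point in finite time.

For $E'>0$ we use the path method of Ref.~\cite{HKS}. By (c), the solution stays in a fixed closed ball $\mathcal B$ of configurations with probability tending to one. Each point of $\mathcal B$ can be joined, inside its $E'$-well, to a minimum $\psi$ of that well. This minimum is $E'$-stable. Fix $E''\in(E',E)$ and translate a small ball along the path. Choose its radius less than $\eta(\psi)$, and so small that $\Ham$ rises by at most $E''$ on each translated path. Finitely many of the initial balls cover $\mathcal B$.

If $F$ vanishes on the final balls and outside $\mathcal B$, integration of $\nabla F$ along the paths gives
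\[
\int F^2e^{-\Ham/T}\le Ce^{E''/T}\int|\nabla F|^2e^{-\Ham/T}.
\]
The process absorbed on these sets thus has lowest eigenvalue $\lambda\ge cTe^{-E''/T}$. By (a) we may start it uniformly in a unit cube above the given state. Its survival probability at time $\delta t_*$ is then at most $\exp(C/T-\lambda\delta t_*)$, which tends to zero.

{\it Hysteresis}.--- We turn to (I) for $E<\infty$, where necessarily $T\to0$. Take $E'$ and $\eps$ as in (\ref{eq:eps}) and write $r=r_\ell(E')$. We first show that for large $\ell$
\begin{equation}
\limsup\Pi_{2\ell}(a-\eps,b)\le C(\eps)/\ln\ell
\label{eq:seed}
\end{equation}
for the two pairs $(a,b)=(r-2\eps,M+1)$ and $(-r-2\eps,-2)$. The limit is taken along the sequence $(T,\theta)$ at fixed $\ell$.

Let $\varphi$ realize such a contact with $P$ at $(z,t_0)$. For small $\delta$ choose a site $z'$ with $|z'-z|\le\delta\ell$, and a static plane $P'$ with
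\[
4\delta\ell^2\le P'-P(\cdot,t_0)\le5\delta\ell^2
\]
on $Q_{2\ell}(z)$. Choose also $t'$ such that $(t_0-t')/\theta\ell^2$ lies in $[1,2]$ for the first pair and in $[\delta,2\delta]$ for the second. For a given cell, $(z',P',t')$ can be taken from a non-random list of length $C(\delta)$. During $[t',t_0]$ we have $\varphi\le P'$.

Consider $Q_\ell(z')$ with boundary values $P'$ and force $a$. By (b) and (\ref{eq:self}), the inequality
\begin{equation}
\psi_{z'}\le P'(z')-\eps\tau_0
\label{eq:dip}
\end{equation}
holds for some $E'$-stable state in the case of the first pair, and for every such state in the case of the second. The exceptional probability is at most $C/(\eps\ln\ell)$.

For the first pair $\varphi(t')\le P'-(M+1)\ell^2$. This is below all critical points, so trapping applies. For the second pair we apply relaxation from the state $P'$. In both cases $\varphi(t_0)\le\psi+C_*$ for a state obeying (\ref{eq:dip}), with probability tending to one. For small $\delta$ and large $\ell$, (d) then gives $\varphi_z(t_0)<P(z,t_0)$, which contradicts the contact. Summation over the list proves (\ref{eq:seed}).

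By the criterion, the pairs $(r-4\eps,M+2)$ and $(-r-4\eps,-1)$ are excluded for all large $\ell$, along every sequence with the given $E$. Multiplying $\theta$ by a constant rescales $b$ and leaves $E$ unchanged. We conclude that all pairs
\begin{equation}
(r-4\eps,b),\ b>0,\qquad(-r-4\eps,b),\ b\in\mathbb R,
\label{eq:excl}
\end{equation}
are excluded.

To deal with the flat initial state we first consider a sample which has a history. It starts flat at $s=-1$. The force is zero for a while and then moves linearly through the values $0,-r,r,0$, arriving at $s=0$. Let $\C^\pm$ equal $\pm M$ on an initial interval, move linearly to $\pm r$ while the force is still zero, and follow the rhombic rule afterwards. Both functions vanish at $s=0$ and equal $\C_r$ for $s\ge0$. We claim that the profile stays below
\[
U=[\C^+(s)+5\eps]\,\Phi(y)+\eps(2+s)
\]
with probability tending to one.

By (c), a first contact with $U$ cannot occur in the initial interval or close to the faces. At any later $s_0$ there are two possibilities. If $f-\C^+>-r$, then $\C^+$ does not decrease near $s_0$. Hence $\partial_sU\ge\eps$ there, while $f+\partial_y^2U\le r-5\eps$. Otherwise $f+\partial_y^2U\le-r-5\eps$ at $s_0$, and $\partial_sU$ is bounded below. In either case a first contact at a time near $s_0$ is a contact with a function (\ref{eq:test}), with $q=\partial_y^2U(s_0)+\eps/2$, and is ruled out by (\ref{eq:excl}). Finitely many such neighborhoods cover the remaining times, which proves the claim.

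The lower bound with $\C^-$ follows by symmetry. For $s\ge0$ the profile of this sample is thus within $4\eps$ of $\C_r\Phi$. Shift its initial and boundary values by $\pm4\eps L^2$. By (b), the two shifted solutions enclose $\varphi=0$ at $s=0$, and by (a) they enclose the true solution afterwards. Therefore
\begin{equation}
\Prob\big(\sup|u_L-\C_{r_\ell(E')}\Phi|\le8\eps\big)\to1 .
\label{eq:approx}
\end{equation}

The profile $u_L$ does not depend on $\ell$ or $E'$. Applying (\ref{eq:approx}) to a force which rises to $M$, we see that any two admissible values $r_\ell(E')$ differ by at most $128\eps$. For given $E'$ we may take $E$ just above $E'$, and hence $\eps$ arbitrarily small. Thus
\[
f_c(E')=\lim_{\ell\to\infty}r_\ell(E')
\]
exists. Comparing two values of $E'$ in the same way and using (\ref{eq:eps}) gives the H\"older bound in (II). Finally we let $E'\to E$ and $\eps\to0$ in (\ref{eq:approx}). This proves (I) for $E<\infty$.

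The loop is open, for example, for strongly pinned CDWs. Round $-(M-4\pi D)\tau_x$ upwards to the next point where $g_x=-M$. At $f=0$ the force on each site is then non-positive, so a critical point lies below this state. Hence $f_c(E)\ge M-4\pi D-C\sqrt E$.

{\it Closing of the loop}.--- Next let $T\ln\theta\to\infty$, which includes every fixed $T>0$. Here we obtain local equilibrium from the dissipation of free energy, following the idea of Ref.~\cite{GPV}.

Let $N$ be the number of sites. At fixed disorder let $\varrho$ be the density of $\varphi(t)$ and $\langle\cdot\rangle$ the thermal average. With $\mathcal F=\langle\Ham+T\ln\varrho\rangle$ and $J=\nabla(\Ham+T\ln\varrho)$, the Fokker--Planck equation gives
\[
\dot{\mathcal F}=-\langle|J|^2\rangle-\dot f\sum_x\langle\varphi_x\rangle .
\]
We have $\mathcal F\ge-T\ln\int e^{-\Ham/T}\ge-CNL^2$, and $|\langle\varphi_x\rangle|\le CL^2$ by (\ref{eq:apriori}). At $t=1$ we have $\mathcal F\le CN$. Indeed, by Girsanov's formula the entropy relative to $\sqrt{2T}B(1)$ is at most $\int_0^1\langle|\nabla\Ham|^2\rangle dt/4T\le CN/T$.

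Let a bar denote the average over sites, noise, disorder and $t\in[1,\theta L^2]$, and let $\sigma=\Delta\varphi+f$. Then
\begin{equation}
\overline{J_x^2}\le C/\theta,\qquad\overline{\sigma_x^2}\le C .
\label{eq:diss}
\end{equation}
The second bound follows from the first, because integration by parts gives $\langle|\nabla\Ham|^2\rangle\le\langle|J|^2\rangle+2T\Lambda N$.

Fix a smooth bump with values in $[0,1]$, and let $\chi$ be its rescaling to a cube $Q_\ell(z)$ inside the slab. Put $\kappa=-\chi\cdot\Delta\chi\asymp\ell^{D-2}$ and
\[
h(\xi)=\Ham(\varphi+\xi\chi)-\min_{\xi'}\Ham(\varphi+\xi'\chi).
\]
This is a parabola of curvature $\kappa$ plus a function of slope at most $C\ell^D$. Smoothing the latter shows that $h$ differs by at most a constant $C_\ell$ from a function with second derivative at least $\kappa/2$.

The Bakry--\'Emery and Holley--Stroock criteria \cite{BGL} therefore give a logarithmic Sobolev inequality for the measure proportional to $e^{-h/T}d\xi$, uniformly in the line. Let $S$ be the mean entropy of $\varrho$, conditioned on the line, relative to this measure. After enlarging $C_\ell$ we have
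\[
TS\le C_\ell\,e^{C_\ell/T}\langle(\chi\cdot J)^2\rangle .
\]
By the entropy inequality,
\[
\langle h(0)\rangle\le2TS+2T\Big\langle\ln\frac{\int e^{-h/2T}d\xi}{\int e^{-h/T}d\xi}\Big\rangle .
\]
At a distance $\xi$ from its minimum, $h\le C\ell^D\xi^2$, and $h\ge\kappa\xi^2/4$ if $\xi\ge C\ell^2$. The ratio of the integrals is thus at most $C\ell^{2+D/2}T^{-1/2}$. Since $e^{C_\ell/T}/\theta\to0$, (\ref{eq:diss}) yields $\limsup\overline{h(0)}\le C\ln\ell$.

The inequalities $h(\pm\ell)\ge0$ imply
\begin{equation}
|\chi\cdot\sigma|\le\frac{h(0)}\ell+C\ell^{D-1}+\sum_{x\in Q_\ell(z)}\omega_x(\lfloor\varphi_x\rfloor),
\label{eq:stress}
\end{equation}
where $\ell\,\omega_x(n)$ is the oscillation of $V_x$ on $[n-\ell,n+\ell+1]$. For fixed $n$, $\omega_x(n)$ is bounded and tends to zero as $\ell\to\infty$.

The system might select heights at which $\omega$ is atypical. We rule this out by counting configurations, as in Ref.~\cite{CDL}. An integer configuration $n$ with zero boundary values is determined by $\Delta n$. Hence, for $\lambda>0$,
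\[
\Av\sum_n\exp\sum_x[\lambda\omega_x(n_x)-|\Delta n_x|]\le(3\,\Av e^{\lambda\omega})^N .
\]
Keep only the term $n=\lfloor\varphi\rfloor$. Jensen's inequality and (\ref{eq:diss}) give $\lambda\overline\omega\le C+\ln\Av e^{\lambda\omega}$. We let $\ell\to\infty$ and then $\lambda\to\infty$, and find from (\ref{eq:stress})
\[
\lim_{\ell\to\infty}\limsup\ \ell^{-D}\,\overline{|\chi\cdot\sigma|}=0 .
\]
Together with (\ref{eq:diss}), this shows that each fixed Fourier coefficient of $\sigma$, regarded as a function of $x/L$, tends to zero in the mean. Now $u_L-f\Phi=-L^{-2}G\sigma$. By (\ref{eq:diss}), the modes with wave number above $k/L$ contribute at most $Ck^{-2}$ to its mean norm. This proves (I) for $E=\infty$, with $f_c(\infty)=0$.

It also shows that $f_c(E)\to0$. For each integer $k$ choose parameters with $T\ln\theta=k$, $T\le1$ and $L\ge k$, for which (\ref{eq:main}) holds with error and exceptional probability at most $1/k$. The resulting sequence has $E=\infty$, so $f_c(k)\to0$.

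For bounded $V_x$ there is a direct estimate. Let $\psi$ be $E$-stable at $f=0$ in a cube of size $\ell'\gg\ell$. Move along $\psi+\xi\chi$ to the minimum of the elastic energy. On the way $\Ham$ rises by at most $C\ell^D$, and the elastic gain is $(\chi\cdot\Delta\psi)^2/2\kappa$. If $E>C\ell^D$, stability thus requires $|\chi\cdot\Delta\psi|\le C\ell^{D-1}$. The maximum principle for $\psi$ smoothed with $\chi$, together with (d), gives $|\psi_0|\le C\ell'^2/\ell+o(\ell'^2)$. Hence $f_c(E)\le CE^{-1/D}$, which completes the proof of (II).

{\it Finite sweep rate and creep}.--- Finally let $T$ and $\theta$ be fixed. By changing the range of $s$ we may take $\theta=1$. Solve (\ref{eq:motion}) at force $a$ on $Q_\ell(0)\times[-\ell^2,0]$, with initial and boundary values $bt$, and put $Y_\ell(a,b)=\varphi_0(0)/\ell^2$.

This variable is self-averaging as well. Let $dO_x=-O_xdt+\sqrt{2T}dB_x$, starting from zero. Condition each $B_x$ on $\sup|O_x|\le C\sqrt{\ln\ell}$. This removes a set of vanishing probability and preserves independence and (b).

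Replace $(g_x,B_x)$ at one site, and subtract the change of $O_x$ from the new solution at that site. The result solves the old equation with extra forces $O(\sqrt{\ln\ell})$ at $x$ and its neighbors. Let $k\ge0$ be a static bound of this size for these forces. By (a), the result lies between the solutions with extra force $\pm k$ and initial values shifted by $\pm Gk$. By (b), these have the law of $\varphi\pm Gk$. The derivation of (\ref{eq:conc}) therefore applies, with $\sum_xe_x\le C\sqrt{\ln\ell}$ and $e_*=C\sqrt{\ln\ell}/\ell$. Since $Y_\ell-Z_0/\ell^2$ is bounded, $Y_\ell-\Av Y_\ell\to0$ in probability.

Choose a subsequence along which $\Av Y_\ell$ converges to some $Y(a,b)$ for all rational $a,b$. We claim that $Y(a',b')\le0$ excludes every pair with $a<a'$ and $b>b'$.

Take $\eps>0$ with $2D\eps\le a'-a$ and $\eps\le b-b'$. Consider an $(a,b)$-contact of size $2\ell$ with $P$ at $(z,t_0)$. From a list of length $C(\delta)$ choose $z'$ within $\delta\ell$ of $z$, a time $t'\in[t_0,t_0+\delta\ell^2]$, and a plane $P'$ of velocity $b'$ which is within $\delta\ell^2$ of $P$ on $Q_{2\ell}(z)$ at time $t_0$. For small $\delta$ the surface
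\[
\Psi=P'+\eps(|x-z'|^2-\ell^2/2)
\]
lies above $P$ on the bottom of $Q_\ell(z')\times[t'-\ell^2,t']$, and on its sides until $t_0$.

By (a), the solution with data $\Psi$ and force $a'-2D\eps$ exceeds $\Psi$ by $\eps\ell^2/3$ at $(z,t_0)$. By (c) and (d) it exceeds $\Psi$ by $\eps\ell^2/4$ at $(z',t')$, outside an event of vanishing probability. By (b), the excess at that point has the law of $\ell^2Y_\ell(a',b')$. Hence $\Pi_{2\ell}(a,b)\to0$ along the subsequence. As this holds for all such pairs, the criterion proves the claim.

Now define
\[
v_T(a)=\inf\{b':Y(a',b')\le0\text{ for some }a'>a\},
\]
with rational $a',b'$. This function is non-decreasing and right continuous, and $|g|\le M$ gives $|v_T(a)-a|\le M$. The pair $(a,b)$ is excluded if $b>v_T(a)$. Since $Y(-a,-b)=-Y(a,b)$, the pair $(-a,-b)$ is excluded if $b<v_T(a-0)$.

With periodic instead of clamped faces and a constant force, the test functions $bs\pm\eps$ now show that $u_L\to v_T(f)s$ wherever $v_T$ is continuous. Thus $v_T$ is the bulk velocity and does not depend on the subsequence.

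In (\ref{eq:pde}), viscosity subsolutions are defined with $v_T$ and supersolutions with its left limit. From any sequence of sizes we can extract one along which, almost surely, $Z/L^2\to0$ and each excluded contact (\ref{eq:test}) with rational $a,b,q,\eta$ and bounded $p,h$ eventually fails to occur. The upper and lower relaxed limits $u^\pm(y,s)$ of $u_L$ are then a subsolution and a supersolution. Indeed, a violation by a smooth test function would produce such a contact. By (\ref{eq:apriori}), both limits vanish at $s=0$ and at $y=0,1$.

Suppose that $u^+-u^--\eps\Phi-\eps/(s_1-s)$ had a positive maximum for $s<s_1$. The parabolic theorem on sums (Theorem 8.3 of Ref.~\cite{CIL}) applies because $v_T$ is locally bounded. It gives generalized time derivatives $b^+>b^-$ and second derivatives $q^+\le q^--\eps$ of $u^\pm$ at a common time. But then
\[
b^+\le v_T(f+q^+)\le v_T(f+q^--0)\le b^- ,
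\]
a contradiction. We may take $s_1$ beyond the end of the sweep by continuing $f$. Hence $u^+=u^-$. This proves uniform convergence, and the same comparison proves uniqueness.

It remains to relate $v_T$ to $f_c$. Let $\theta\to\infty$ with $T$ bounded and $T\ln\theta\to E$. Taking $L$ large enough for each $(T,\theta)$, we see that the solutions of (\ref{eq:pde}) also obey (\ref{eq:main}).

If $a>f_c(E)$, then eventually $\theta v_T(a)>1$. Otherwise $u\le s$ along a subsequence for every sweep with $f\le a$. This contradicts (\ref{eq:main}) for a force which rises quickly to $a$.

If $0\le a<f_c(E)$, then eventually $\theta v_T(a)<1$. Otherwise raise the force to a value between $a$ and $f_c(E)$ and hold it there for $s\ge1/2$. By (\ref{eq:main}), $u\to0$ uniformly. For small $c$, however, $c(s-1/2)\Phi-o(1)$ is a subsolution which bounds $u$ from below, again a contradiction.

At fixed $T>0$ these inequalities give $v_T(f)>0$ for $f>0$. At $T=0$ they identify $f_c(0)$ with the bulk depinning threshold. With $\theta=e^{E/T}$ they give (\ref{eq:arrh}), unless $f_c$ equals $f$ on a whole interval. That can happen for at most countably many $f$, and (III) is proved.

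In summary, the rhombic law of Ref.~\cite{GN} survives thermal activation, with the depinning threshold replaced by $f_c(T\ln\theta)$. The width of the loop thus measures the creep barrier of the bulk, although the clamped sample never slides. The proof requires bounded pinning forces which are independent from site to site. It does not determine the creep exponent, or whether $f_c(E)$ reaches zero at a finite $E$, and it does not treat finite surface barriers.

\end{document}
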